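# The heavy pentaquark $\Theta_Q$ as a barrier-top resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the mass and width of the positive-parity $uudd\bar Q$ baryon from the quark-model Hamiltonian, with the Pauli principle, all color channels and the fall-apart continuum included. No cluster structure or decay coupling is assumed. The expansion parameter is $\lambda\sim1/N_c\sim m_u/m_Q$. At leading order the color-magnetic force cancels in this channel, and quark exchange lowers the $P$-wave energy. For every Coulomb plus linear potential the state lies above threshold by between $1/3$ and $1$ times the $1P$–$1S$ splitting of the heavy meson. For harmonic confinement with frequency $\omega$, no state is bound at order $N_c^0$, and the $I=0$, $J^P=\frac12^+,\frac32^+$ pole lies $\omega/2+(1.34-0.71i)\,\omega\sqrt{m_u/3\mu}+O(\lambda)$ above threshold, where $\mu$ is the reduced mass. Extrapolation to three colors gives $\Theta_c$ near 3.4 GeV and $\Theta_b$ near 6.7 GeV, both about 250 MeV wide.

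## I. Introduction

Karliner and Lipkin [1] predicted isosinglet $\frac12^+$ baryons $\Theta_c=uudd\bar c$ at $2985\pm50$ MeV and $\Theta_b=uudd\bar b$ at $6398\pm50$ MeV, with widths of about 21 and 4 MeV. They assumed a diquark and a triquark with no antisymmetrization between them. The $P$-wave energy came from the $D_s$ spectrum, and the decay coupling from the $\Theta^+$. A later signal at 3099 MeV was not confirmed [2].

Subsequent work has left this pole undetermined in the quark model.

- Maltman [3] antisymmetrized the hyperfine calculation, but normalized the masses to the $\Theta^+$ and obtained only ratios of decay couplings.
- Five-body variational calculations [4–6] and lattice QCD at the physical point [7] find no bound state with one heavy antiquark and four $u,d$ or $u,d,s$ quarks in the channels relevant here. They concern negative parity.
- Hiyama et al. [8] solved the five-body scattering problem numerically in both parities, but for a strange antiquark.
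- Large-$N_c$ operator analyses [9] fix multiplets and coupling ratios, but not the distance from threshold.

Pion exchange is a separate mechanism. It can produce molecular resonances near threshold [10]. Cohen, Hohler and Lebed [11] showed that it binds heavy pentaquarks as $N_c,m_Q\to\infty$, with energies that depend on an unknown short-distance potential.

Here we use the combined limit of Ref. [11] to solve the quark dynamics that Ref. [1] estimated. We build on Witten's Hartree treatment of baryons and of meson–baryon scattering [12]. The main results are the mass bounds (14), the absence of binding (15), and the pole (23).

The reduction (4) is exact for any number of colors. The inequalities are proved for the limiting Hamiltonian (8). The passage to that Hamiltonian and the Born–Oppenheimer step are expansions with errors fixed by power counting, as is usual at large $N_c$.

## II. The model

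Let there be $N$ colors, $N+1$ quarks of mass $m$ labeled $0,\dots,N$, and one antiquark $Q$. We take $N$ odd. With $T$ the kinetic energy and $t_i$ the color generators,

$$
H=T+\sum_{i<j}g_{ij}U_{ij},\qquad g_{ij}=-\frac{2N}{N^2-1}\,t_i\cdot t_j,\qquad U_{ij}=V(r_{ij})+W_{ij}(r_{ij})\,\vec\sigma_i\cdot\vec\sigma_j .\tag{1}
$$

The sum includes the antiquark, and $g=1$ in a meson. The potential $V$ is increasing. The light-quark hyperfine profile $W$ has a positive Fourier transform, as do Gaussian and Yukawa profiles. The profile $W_{iQ}$ is $O(1/m_Q)$.

### A. Exact elimination of color

Let $|k\rangle$ be the normalized color state in which quark $k$ forms a singlet with the antiquark and the other quarks form a baryon, multiplied by $(-1)^k$. These states span the singlets. They are the terms in the expansion of a determinant antisymmetric in $N+1$ color indices, which vanishes. Hence $\sum_k|k\rangle=0$, and $\langle k|l\rangle=-1/N$ for $k\ne l$. A transposition permutes the $|k\rangle$ and changes their sign.

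Every singlet can therefore be written uniquely as $\Psi=\sum_k\psi_k|k\rangle$ with $\sum_k\psi_k=0$. Let $P_{ij}$ exchange position, spin and flavor. The Pauli principle says that $\psi\equiv\psi_0$ is symmetric in quarks $1,\dots,N$ and that $\psi_k=P_{0k}\psi$. Thus $\psi$ obeys the single constraint

$$
\Big(1+\sum_{j=1}^NP_{0j}\Big)\psi=0 .\tag{2}
$$

On antisymmetric states the color exchange operator equals $-P_{ij}$, so

$$
g_{ij}=\frac{1+NP_{ij}}{N^2-1},\qquad g_{kQ}=\frac{N^2|k\rangle\langle k|-1}{N^2-1}.\tag{3}
$$

Also $\langle k|\Psi\rangle=\frac{N+1}{N}\psi_k$ and $\|\Psi\|^2=\frac{N+1}{N}\sum_k\|\psi_k\|^2$. Substituting, the normalized expectation value of (1) in $\Psi$ equals that of

$$
H_B+H_M+\frac{N}{N^2-1}\Big[U_{0Q}+\sum_{j=1}^NU_{0j}P_{0j}\Big]+\frac1{N^2-1}\sum_{j=1}^N\big(U_{0j}-U_{jQ}\big)\tag{4}
$$

in $\psi$. Here $H_B$ is the baryon Hamiltonian of quarks $1,\dots,N$, and $H_M$ is the meson Hamiltonian of quark $0$ and the antiquark. As a check, a constant $U$ drops out of the last two terms by (2).

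### B. The limit of many colors

The baryon is a system of $N$ bosons with pair interaction $U/(N-1)$. At large $N$ they condense in one orbital [12]. If its density is $n$ and its spin density is $\vec s$, the energy per quark is

$$
\Big\langle\frac{p^2}{2m}\Big\rangle+\frac12\iint nVn+\frac12\iint W\,\vec s\cdot\vec s .\tag{5}
$$

The last term is nonnegative. At given $n$ the first term is least when the spin-flavor state does not depend on position. The minimum is therefore $\phi(x)\chi$, where $\phi$ is positive and spherical, and the constant spin-flavor vector $\chi$ satisfies $\langle\chi|\vec\sigma|\chi\rangle=0$. This is the hedgehog. As usual we assume that its only zero modes are translations and rotations.

Expand $\psi=\sum_n|n\rangle\Phi_n$ in orbitals of quark $0$. Let $d_n^\dagger$ create a baryon quark in orbital $n$. The constraint (2) is then equivalent to $\sum_nd_n^\dagger\Phi_n=0$. The operator $d^\dagger$ for the condensate orbital is of size $\sqrt N$, and the others are of order one. So the constraint makes the component of quark $0$ along $\phi\chi$ of order $N^{-1/2}$ and leaves the other components free.

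In (4), the last sum and the $U_{0Q}$ correction are $O(1/N)$. In the exchange term we replace the operators $d,d^\dagger$ by their condensate values. The leading omitted pieces are $O(N^{-1/2})$ and change the number of baryon excitations, so they shift energies by $O(1/N)$. What remains acts on quark $0$ with the kernel

$$
\phi(x)\phi(x')\Big[V(x-x')\,|\chi\rangle\langle\chi|+W(x-x')\sum_a\sigma^a|\chi\rangle\langle\chi|\sigma^a\Big].\tag{6}
$$

Since $\langle\vec\sigma\rangle=0$, the four vectors $\chi,\sigma^a\chi$ form an orthonormal basis. Hence

$$
\sum_a\sigma^a|\chi\rangle\langle\chi|\sigma^a=1-|\chi\rangle\langle\chi| .\tag{7}
$$

This gives two kinds of channel. If quark $0$ has spin-flavor orthogonal to $\chi$, it feels only the hyperfine kernel, which is repulsive. If it has spin-flavor $\chi$, **the hyperfine force cancels, whatever its strength**. In this symmetric channel the Hamiltonian is

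$$
\frac{P^2}{2\mu}+h(Y),\qquad h(Y)=\Pi\Big[\frac{p^2}{2m}+V(x-Y)+K\Big]\Pi,\qquad K(x,x')=\phi(x)V(x-x')\phi(x').\tag{8}
$$

Here $\Pi=1-|\phi\rangle\langle\phi|$ expresses Pauli blocking. The vector $Y$ is the position of the antiquark relative to the baryon, $P$ is its conjugate momentum, and $\mu$ is the reduced mass. We have dropped the baryon energy and $W_{0Q}=O(1/m_Q)$.

Quantizing the orientation of $\chi$ for $N+1$ quarks gives $I=S=0,1,\dots$, with $O(1/N)$ splittings [9]. The $I=S=0$ member has the spin-flavor symmetry of the positive-parity pentaquark considered by Stancu [13].

The size of the hyperfine effect at finite $N$ is easily seen. Take a contact force with matrix element $w$ per spatially symmetric pair. By (2) there are $(N^2-1)/2$ such pairs. Each has $g=1/(N-1)$, and $\langle\vec\sigma_i\cdot\vec\sigma_j\rangle=-3/N$ for $S=0$. Their energy is $-3(N+1)w/2N$, compared with $-3w/2$ in the nucleon. For equal $w$ the gain is $3w/2N$, which at $N=3$ is $(m_\Delta-m_N)/6\approx50$ MeV.

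## III. Exotic baryons with a heavy antiquark

Let $E_S$ and $E_P$ be the lowest $S$- and $P$-wave levels of $h_0=p^2/2m+V(r)$, and put $\delta E=E_P-E_S$. Up to $O(\lambda)$, the energy $E_S$ corresponds to the threshold $m_N+\bar m_H$, where $\bar m_H$ is the spin-averaged heavy meson mass.

For $Y=0$, let $E_*$ be the lowest $P$-wave level of $h(0)$. It is a triplet. Suppose that no other level of $h(0)$ coincides with it. Parity and rotational invariance then fix the motion near $Y=0$. It is governed by a $3\times3$ matrix Hamiltonian of Renner type [14],

$$
E_*+\frac{P^2}{2\mu}+\frac12\Big[k_\parallel Y_iY_j+k_\perp\big(Y^2\delta_{ij}-Y_iY_j\big)\Big].\tag{9}
$$

Since $\mu\sim1/\lambda$, the natural scale is $Y\sim\lambda^{1/4}$. The displayed kinetic and potential terms are $O(\lambda^{1/2})$. Quartic and nonadiabatic terms are $O(\lambda)$.

A wave packet of this size has energy $E_*+O(\lambda^{1/2})$ and energy spread $O(\lambda^{1/2})$. It therefore survives for a time at least of order $\lambda^{-1/2}$. A packet even in $Y$ has odd orbital parity, and hence positive total parity. With $L=1$ and $I=S=0$ it has $J^P=\frac12^+$ or $\frac32^+$. This state is the $\Theta_Q$.

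### A. The mass for a Coulomb plus linear potential

Let $V=\kappa r-\alpha/r$ with $\kappa,\alpha\ge0$, not both zero. We bound $E_*$ without solving for $\phi$.

The projector $\Pi$ acts trivially on $P$ waves. Let $u_0$ and $u$ be the normalized reduced radial functions of $\phi$ and of a $P$ wave. The $\ell=1$ terms in the multipole expansions of $|x-x'|$ and $1/|x-x'|$ give

$$
-\langle K\rangle=\frac13\iint u_0u^*(r)\Big[\kappa\,r_<\Big(1-\frac{\tau^2}5\Big)+\alpha\frac{r_<}{r_>^2}\Big]u_0u(r')\,dr\,dr',\qquad \tau=\frac{r_<}{r_>}.\tag{10}
$$

The bracket is positive. Using the nodeless $P$ wave of the meson as a trial function gives $E_*<E_P$.

For the lower bound, note that $\sqrt\tau\,(1-\tau^2/5)$ increases on $[0,1]$ to the value $4/5$. The bracket is therefore at most $\frac45\kappa\sqrt{rr'}+\alpha/\sqrt{rr'}$. The Schwarz inequality, applied to each term, removes $u_0$:

$$
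-\langle K\rangle\le\Big\langle\frac{4\kappa r}{15}+\frac{\alpha}{3r}\Big\rangle .\tag{11}
$$

On $P$ waves it follows that

$$
h(0)\ge\frac13h_0+\frac23\tilde h,\qquad \tilde h=\frac{p^2}{2m}+\frac35\kappa r-\frac32\,\frac\alpha r .\tag{12}
$$

We now show that $\tilde h>E_S$ on $P$ waves. The lowest $P$-wave levels of $p^2-2c/r$ and $p^2+cr$ are $-c^2/4$ and $3.361\,c^{2/3}$ [15]. Optimizing over $c$, any $P$ wave with $\langle p^2\rangle=k^2$ satisfies

$$
\langle 1/r\rangle\le k/2,\qquad \langle r\rangle\ge2(3.361/3)^{3/2}/k>2.37/k .
$$

A Gaussian $S$ wave with the same $k$ has $\langle r\rangle=\sqrt{6/\pi}/k<1.39/k$ and $\langle1/r\rangle=\sqrt{8/3\pi}\,k>0.92\,k$. Therefore

$$
\langle\tilde h\rangle\ge\frac{k^2}{2m}+\frac{1.42\,\kappa}{k}-0.75\,\alpha k>\langle h_0\rangle_{\rm Gauss}\ge E_S .\tag{13}
$$

Then (12) gives $E_*>\frac13E_P+\frac23E_S$. We conclude that

$$
\boxed{\;M_{\Theta_Q}=m_N+\bar m_H+(E_*-E_S)+O(\lambda^{1/2}),\qquad \tfrac13\,\delta E<E_*-E_S<\delta E\;}\tag{14}
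$$

for all $m$, $\kappa$ and $\alpha$, and any hyperfine strength.

### B. Harmonic confinement: no bound state

Now let $V=\frac12m\omega^2r^2$. Then $\phi\propto e^{-m\omega x^2/2}$ and $\delta E=\omega$. On states orthogonal to $\phi$, the exchange energy is $-m\omega^2\,|\int\vec x\,\phi\psi|^2$.

In this subsection we send $N\to\infty$ at any fixed $m_Q\ge m$, so that $\mu=m_Q$, and we omit the antiquark spin force. The meson ground state is $\psi_M\propto e^{-\beta(x-Y)^2/2}$, with $\beta=m\omega/\sqrt{1+m/m_Q}$. Call its energy $E_M$. Writing $\psi=\psi_M\,\varphi(x,Y)$ gives

$$
\langle H_M-E_M\rangle=\int\psi_M^2\Big(\frac{|\nabla_x\varphi|^2}{2m}+\frac{|\nabla_Y\varphi|^2}{2m_Q}\Big).
$$

At fixed $Y$, the product $\phi\psi_M$ is a Gaussian in $x$ with exponent $m\omega+\beta$. Pauli blocking requires $\int\phi\psi_M\varphi\,d^3x=0$. Integration by parts and the Schwarz inequality then give

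$$
\Big|\int\vec x\,\phi\psi\,d^3x\Big|^2=\frac{\big|\int\phi\psi_M\nabla_x\varphi\,d^3x\big|^2}{(m\omega+\beta)^2}\le\frac{\int\psi_M^2|\nabla_x\varphi|^2\,d^3x}{(m\omega+\beta)^2}.
$$

Hence

$$
\Big\langle\frac{P^2}{2m_Q}+h(Y)-E_M\Big\rangle\ge(1-\eta)\,\langle H_M-E_M\rangle\ge0,\qquad \eta=\frac{2m^2\omega^2}{(m\omega+\beta)^2}<0.69 .\tag{15}
$$

The other spin-flavor channels are repulsive by (7). So **no pentaquark of either parity is bound at order $N^0$**. The conclusion survives an antiquark spin force of constant strength, as used in Ref. [1]. Such a force lowers the threshold by its lowest eigenvalue and cannot lower any state by more.

### C. Harmonic confinement: the pole

We return to $m_Q\sim Nm$. Let $\vec A$ be the oscillator annihilation operator for $\phi$, and put $\vec\xi=\sqrt{m\omega/2}\,\vec Y$. Then

$$
h(Y)-E_S=\omega\,\Pi\Big[A^\dagger\!\cdot\! A-\xi\cdot(A+A^\dagger)+\xi^2-\frac12\sum_i|1_i\rangle\langle1_i|\Big]\Pi .\tag{16}
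$$

Thus $E_*-E_S=\omega/2$. Exchange halves the cost of the $P$ wave.

The vacuum is projected out, so at second order the triplet couples only to two-quantum states, which lie $3\omega/2$ higher. The shift is

$$
\omega\xi^2\delta_{ij}-\tfrac23\omega\big(\xi^2\delta_{ij}+\xi_i\xi_j\big),\qquad\text{that is,}\qquad k_\perp=-k_\parallel=\tfrac13m\omega^2 .\tag{17}
$$

Two surfaces rise from the origin and one falls.

The falling surface leads to the fall-apart channel. To see this, use the projected meson ground state $\Pi\psi_M$ as a trial function in (16). It bounds the lowest level by $\frac\omega2\,\xi^2/(e^{\xi^2}-1)$, which is below $\omega/2$ for $Y\ne0$ and tends to zero.

All other surfaces are closed at this energy. The argument of (15) at fixed $Y$ has $\eta=\frac12$, so a state orthogonal to $\psi_M$ has energy at least $\omega/2$. Equality requires $\psi_M\propto\phi$, that is, $Y=0$. By the min–max principle, every level but the lowest exceeds $\omega/2$ for $Y\neq0$.

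The $\Theta_Q$ is therefore a barrier-top resonance. As in the scalar case [16], its pole is given by a complex-scaled eigenvalue of the quadratic Hamiltonian (9). Put $\Omega=\omega\sqrt{m/3\mu}$ and $\vec y=\sqrt{\mu\Omega}\,\vec Y$, and write the eigenvalue as $E_*+z\Omega$. Then

$$
(-\nabla^2+y^2)\vec u-2\vec y\,(\vec y\cdot\vec u)=2z\,\vec u .
$$

For $L=1$ and positive total parity, $\vec u=\vec n\,F(y)+\vec y\,(\vec n\cdot\vec y)\,G(y)$ with $\vec n$ constant. With $\nabla_d^2$ the radial Laplacian in $d$ dimensions,

$$
(-\nabla_3^2+y^2-2z)F=2G,\qquad(-\nabla_7^2-y^2-2z)G=2F .\tag{18}
$$

We seek a solution of the form

$$
(F,G)=\int_{-1}^{i}\big(f(c),g(c)\big)\,e^{cy^2/2}\,dc ,
$$

integrated along the unit circle in the second quadrant. Such a function is regular at the origin. It decays when $y$ is rotated by any angle between $0$ and $\pi/4$, which is the resonance boundary condition.

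Use $y^2e^{cy^2/2}=2\partial_ce^{cy^2/2}$ and integrate by parts. Equations (18) become

$$
2(1-c^2)f'=(c-2z)f-2g,\qquad 2(1+c^2)g'=(3c+2z)g+2f .
$$

Eliminating $g$,

$$
4(c^4-1)f''+4c(c^2-2zc+4)f'+(4z^2-2+4zc-c^2)f=0 .\tag{19}
$$

The map $w=(1+i)(c+1)/(c+i)$ sends the singular points $-1,i,1,-i$ to $0,1,2,\infty$. The substitution $f=(c+i)^{1/2}w^{\gamma-1}(1-w)^{\delta-1}v(w)$ gives Heun's equation,

$$
v''+\Big(\frac\gamma w+\frac\delta{w-1}+\frac\epsilon{w-2}\Big)v'+\frac{ab\,w-q}{w(w-1)(w-2)}\,v=0,\tag{20}
$$

with

$$
\gamma=\frac{3-2z}4,\qquad\delta=\frac{11-3i}4+i\gamma,\qquad\epsilon=\gamma+\frac12,
$$

$$
a=\frac{1-3i}4+(1+i)\gamma,\qquad b=\gamma+2,\qquad q=\gamma\Big[2-\frac i2+(1+2i)\gamma\Big]-\frac i2 .
$$

The boundary terms $(1-c^2)f$ and $(1+c^2)g$ vanish at both ends provided that $v$ is analytic at $w=0$ and $w=1$, $\mathrm{Re}\,\gamma>0$ and $\mathrm{Re}\,\delta>1$.

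Let $t_j$ be the ratio of the $j$th Taylor coefficient of $v$ at $w=0$ to the preceding one. The series continues analytically through $w=1$ when it is the minimal solution of its recurrence, for which $t_j\to\frac12$. This is the continued-fraction condition [17]

$$
q=2\gamma t_1,\qquad t_j=\frac{(j-1+a)(j-1+b)}{j\,[3(j-1+\gamma)+2\delta+\epsilon]+q-2(j+1)(j+\gamma)\,t_{j+1}} .\tag{21}
$$

The fraction converges fast enough to be evaluated by hand. At $\gamma=0.080+0.356i$, starting from $t_6=0.4$:

| $t_5$ | $t_4$ | $t_3$ | $t_2$ | $t_1$ |
|---|---|---|---|---|
| $0.381$ | $0.354-0.004i$ | $0.312-0.014i$ | $0.233-0.041i$ | $0.015-0.142i$ |

Both $q$ and $2\gamma t_1$ then equal $0.104-0.012i$. Changing $t_6$ by $0.1$ changes $t_1$ by about $10^{-4}$. The derivative of $q-2\gamma t_1$ with respect to $\gamma$ has modulus about $1.2$, so the root is fixed to about $10^{-3}$. It satisfies both endpoint conditions, and gives

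$$
z=1.34-0.71\,i .\tag{22}
$$

This root lies near $\gamma=0$, the ground state of the first equation in (18) when its right side is dropped. We identify it with the $\Theta_Q$, and obtain

$$
\boxed{\;M_{\Theta_Q}=m_N+\bar m_H+\frac\omega2+1.34\,\Omega+O(\lambda),\qquad\Gamma_{\Theta_Q}=1.42\,\Omega+O(\lambda),\qquad\Omega=\omega\sqrt{\frac m{3\mu}}\;}\tag{23}
$$

The light quarks have total spin zero. In the limit, the decays to pseudoscalar and vector mesons are therefore in the known ratio $1:3$ [18].

### D. The anticharmed baryon $\Theta_c=uudd\bar c$

We take $m=360$ MeV as in Ref. [1], $m_N=939$ MeV and $\bar m_D=1973$ MeV. The measured $1P$–$1S$ splittings of $D$ and $B$ mesons are about 455 and 420 MeV, so we set $\delta E=\omega=440$ MeV. The leading-order window (14) is

$$
3.06\ \text{GeV}<M_{\Theta_c}<3.35\ \text{GeV}.
$$

It lies above the estimate of Ref. [1].

The hadron masses give $\mu=636$ MeV and $\Omega=191$ MeV. Including the $\lambda^{1/2}$ term through (23),

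$$
M_{\Theta_c}\approx3.39\ \text{GeV},\qquad\Gamma_{\Theta_c}\approx0.27\ \text{GeV}.\tag{24}
$$

These numbers are extrapolations, and three limitations apply.

(a) At $N=3$ the $\lambda^{1/2}$ term in (23) is as large as $\omega/2$. We have not computed the $O(\lambda)$ terms, whose natural size is $\omega/3\approx150$ MeV.

(b) The coefficients in (23) are specific to harmonic confinement. For Coulomb plus linear potentials we have obtained only (14) and the lifetime bound below (9).

(c) The Hamiltonian (1) has no pion exchange, so the molecular states of Refs. [10, 11] are outside its scope. Nor does (15) exclude binding of order $1/N$, a question that remains open at $N=3$ [6].

The calculation of Ref. [8], which uses harmonic confinement and three colors, offers a rough test. Its parameters correspond to $m=330$ MeV, $\omega=268$ MeV and a spin-averaged kaon mass of 750 MeV. Although the strange antiquark is hardly heavy, (23) then gives a mass of 2.01 GeV and a width of 0.20 GeV. The five-body calculation, with only the $NK$ channel open, finds a $\frac12^+$ resonance at 1.94 GeV with a width of 0.11 GeV. The extrapolation is thus off by 70 MeV in mass and by a factor of two in width in that case.

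### E. The baryon $\Theta_b=uudd\bar b$

With $\bar m_B=5313$ MeV, the leading-order window (14) runs from 6.40 to 6.69 GeV. The estimate of Ref. [1] sits at its lower edge. Now $\mu=798$ MeV and $\Omega=171$ MeV, so

$$
M_{\Theta_b}\approx6.70\ \text{GeV},\qquad\Gamma_{\Theta_b}\approx0.24\ \text{GeV},\tag{25}
$$

subject to the same limitations.

At this order the ratio of widths is independent of $m$, $\omega$ and $z$:

$$
\frac{\Gamma_{\Theta_b}}{\Gamma_{\Theta_c}}=\sqrt{\frac{\mu_c}{\mu_b}}=0.89 ,
$$

compared with about $0.2$ in Ref. [1]. The width decreases only with the reduced mass, and at three colors the reduced mass cannot exceed $m_N$. A heavier antiquark therefore does little to narrow this state.
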